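\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Infinite point perturbation and the Nevai class]
{Infinite point perturbation and the Nevai class on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measure on the unit circle whose Verblunsky coefficients tend to zero keeps this property when finitely many point masses are added. By Rakhmanov's theorem, it also keeps it when the added measure has positive density almost everywhere. In the first four sections we prove that no other perturbation preserves the whole class. For every other measure $\sigma$ and a generic $\nu$ in the class, the right limits of $\nu+\sigma$ are exactly the sequences that are reflectionless on $\{\sigma'>0\}$. In particular, any infinite family of point masses, however small, generically produces every sequence as a right limit.

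Next we fix an arbitrary measure and add generic point masses. We again determine all right limits, and obtain a converse to Rakhmanov's theorem.

In the last two sections we show that, for every $p>2$, the sum of two measures with $\ell^p$ coefficients is generically outside the Nevai class, and we carry the characterization over to an interval.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $m$ be normalized arc length on the unit circle $\T$. A \emph{measure} is a finite positive Borel measure on $\T$, and it is \emph{nontrivial} if its support is infinite. We write $\mu'$ for the density of the absolutely continuous part of $\mu$ with respect to $m$, and
\[
\langle P,Q\rangle_\mu=\int \ol{P}Q\,d\mu,\qquad \|P\|_\mu^2=\langle P,P\rangle_\mu .
\]
A nontrivial measure has monic orthogonal polynomials $\Phi_n^\mu$ and orthonormal polynomials $\vp_n^\mu$. With $\vp_n^*(z)=z^n\ol{\vp_n(1/\ol z)}$, the Szeg\H o recursion is
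\be\label{rec}
z\vp_n=\rho_n\vp_{n+1}+\ol{\alpha_n}\vp_n^*,\qquad \rho_n=(1-|\alpha_n|^2)^{1/2}.
\ee
The Verblunsky coefficients $\alpha_n=\alpha_n(\mu)$ do not change when $\mu$ is multiplied by a constant. They put nontrivial probability measures in bijection with sequences in $\D$. The standard facts used below can be found in \cite{simon1,simon2}.

The \emph{Nevai class} $\mN$ consists of the nontrivial probability measures with $\alpha_n\to0$. These are the measures for which $\vp_{n+1}/\vp_n\to z$ uniformly on $\T$. We identify $\mN$ with the open unit ball of $c_0$, which is a Baire space. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

\textbf{Notation.} The norm of a signed measure is its total variation. Function spaces, ``a.e.'' and ``in measure'' refer to $m$. The conjugate function of $u$ is $\widetilde u$, and $B_n^\mu=\vp_n^\mu/(\vp_n^\mu)^*$, a finite Blaschke product.

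\subsection{The point mass problem}
The effect of one point mass has been studied since Geronimus; see \cite{nevai,simon2,wong}. Wong's formula (see \cite{wong}) reads
\be\label{wongformula}
\alpha_n(\mu+t\delta_\zeta)-\alpha_n(\mu)=
\frac{\rho_n\,\ol{\vp_{n+1}(\zeta)}\,\vp_n^*(\zeta)}{t^{-1}+\sum_{j\le n}|\vp_j(\zeta)|^2}.
\ee
It is used in \cite{wong} to show that asymptotically periodic coefficients of bounded variation keep these properties when finitely many masses are put in the gaps of the support.

If $\mu\in\mN$, then $|\vp_{n+1}(\zeta)/\vp_n(\zeta)|\to1$, so \eqref{wongformula} tends to zero. Thus finitely many masses preserve the condition $\alpha_n\to0$. On the real line this is a theorem of Nevai \cite{nevai}. A second classical result gives stability for a quite different reason.

\begin{theorem}[Rakhmanov \cite{rakhmanov}; M\'at\'e--Nevai--Totik \cite{mnt}]\label{rakh}
If $\mu'>0$ a.e., then $\alpha_n(\mu)\to0$ and $|\vp_n^\mu|^2\mu'\to1$ in $L^1$.
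\end{theorem}

Between these two results lie infinite sums of point masses, singular continuous perturbations, and sums of two measures from $\mN$. We ask which of these preserve convergence, and what the coefficients do when convergence is lost.

\subsection{Right limits and reflectionless sequences}
A sequence $\gamma\in\ol{\D}^{\,\Z}$ is a \emph{right limit} of $\mu$ if there are $n_k\to\infty$ with $\alpha_{n_k+j}(\mu)\to\gamma_j$ for all $j$. The right limits form a compact set $\omega(\mu)$ in the product topology.

Put $M_a(u)=(a+u)/(1+\ol au)$. A Schur function $g:\D\to\ol\D$ has iterates $g_j$ and parameters $s_j(g)=g_j(0)$, defined by $g_0=g$ and $g_j=M_{s_j}(zg_{j+1})$. A list of parameters ends at its first unimodular entry, if there is one. Given $\gamma\in\ol{\D}^{\,\Z}$, let $f_n$ be the Schur function with parameters $\gamma_n,\gamma_{n+1},\dots$, and let $b_n$ be the one with parameters $-\ol{\gamma_{n-1}},-\ol{\gamma_{n-2}},\dots$. Both depend continuously on $\gamma$, locally uniformly in $\D$. We call $\gamma$ \emph{reflectionless} on a Borel set $A\subset\T$, and write $\gamma\in\mR(A)$, if
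\be\label{refl}
f_n=\ol{zb_n}\quad\text{a.e. on }A,\ \text{for all }n\in\Z .
\ee
Thus $\mR(\T)=\{0\}$, while $\mR(A)$ contains every sequence if $m(A)=0$. A periodic sequence is reflectionless on its bands.

If $\gamma\in\D^{\Z}$, then on $\T$
\be\label{same}
f_n=M_{\gamma_n}(zf_{n+1}),\qquad \ol{zb_n}=M_{\gamma_n}\big(z\,\ol{zb_{n+1}}\big).
\ee
So it is enough to check \eqref{refl} for one $n$. Moreover, with $\varrho(u,v)=|u-v|/|1-\ol vu|$, the quantity $\varrho(f_n,\ol{zb_n})$ is independent of $n$ wherever both arguments lie in $\D$.

\section{Results}

Our main theorem identifies all perturbations that preserve the Nevai class and describes the generic effect of all the others.

\begin{theorem}\label{theorem1}
Let $\sigma$ be a measure on $\T$ and let $A=\{\sigma'>0\}$.
\begin{enumerate}
\item If $\sigma$ has finite support, or if $m(A)=1$, then $\alpha_n(\nu+\sigma)\to0$ for every $\nu\in\mN$.
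\item In every other case, a generic $\nu\in\mN$ satisfies
\be\label{main}
\omega(\nu+\sigma)=\mR(A),\qquad
\limsup_{n\to\infty}|\alpha_n(\nu+\sigma)|=\cos\Big(\frac\pi2m(A)\Big)>0 .
\ee
\end{enumerate}
\end{theorem}

\noindent\textit{Remarks on Theorem \ref{theorem1}:\\
(i) Part (1) consists of the two classical results above. The new statement is (2).\\
(ii) Let $\sigma=\sum t_j\delta_{\zeta_j}$ have infinitely many atoms. Wherever they lie and however fast $t_j$ decays, for generic $\nu\in\mN$ every sequence in $\ol{\D}^{\,\Z}$ is a right limit of $\nu+\sigma$.}

\medskip

Next we fix the measure and vary the masses. Let $\ell^1_+$ be the complete metric space of summable nonnegative sequences.

\begin{theorem}\label{theorem2}
Let $\mu$ be any nontrivial measure and let $A=\{\mu'>0\}$. Let $(\zeta_j)$ be a sequence in $\T$ whose closure contains a.e.\ point of $\T\setminus A$. Then for generic $t\in\ell^1_+$,
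\[
\omega\Big(\mu+\sum_jt_j\delta_{\zeta_j}\Big)=\mR(A).
\]
In particular, $\alpha_n(\mu+\sigma)\to0$ for every pure point measure $\sigma$ if and only if $\mu'>0$ a.e.
\end{theorem}

\noindent\textit{Remarks on Theorem \ref{theorem2}:\\
(i) The last sentence is a converse to Rakhmanov's theorem. No weaker lower bound on a measure can force $\alpha_n\to0$.\\
(ii) Suppose $\alpha_n(\mu)\to L\in\D\setminus\{0\}$ with bounded variation, so that $A$ is an arc. By \cite{wong}, finitely many masses in the gap only rotate $L$. With generic masses on a dense subset of the gap, the limit points of $\alpha_n$ fill the disk $|\alpha|\le|L|$.}

\medskip

By Szeg\H o's theorem, $\ell^2$ coefficients remain in $\ell^2$ when any measure is added. For larger exponents even $\alpha_n\to0$ is lost. In particular, $\mN$ is not convex.

\begin{theorem}\label{theorem3}
Let $2<p<\infty$, and give the set of probability measures with $\ell^p$ Verblunsky coefficients the $\ell^p$ metric. Then a generic pair $(\nu^1,\nu^2)$ satisfies $\omega(\nu^1+\nu^2)=\ol{\D}^{\,\Z}$.
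\end{theorem}

Finally, let $\mathcal M$ be Nevai's class of measures on $\mathbb R$ whose Jacobi parameters satisfy $a_n\to1$ and $b_n\to0$.

\begin{corollary}\label{corollary1}
Let $\sigma$ be a finite positive measure on $[-2,2]$. Then $\sigma+\mathcal M\subset\mathcal M$ if and only if $\sigma$ has finite support or has positive density a.e.\ on $[-2,2]$.
\end{corollary}

We do not treat the analog of Theorem \ref{theorem1} for a nonzero periodic limit.

\medskip

Several earlier results are close to these. The inclusions $\omega\subset\mR(A)$ are Remling's theorem \cite{remling}, which builds on Breimesser--Pearson \cite{bp} and was proved on the circle by Breuer--Ryckman--Zinchenko \cite{brz}. Our contribution is the reverse inclusion when one summand is prescribed. Poltoratski--Remling \cite{pr2} approximate reflectionless Jacobi matrices by periodic ones. We need a different approximation, by sequences that vanish far to the left. The upper bound in \eqref{main} is the circle form of a bound in \cite{pr1}.

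Singular measures in the Nevai class were constructed by Van Assche--Magnus \cite{vam}, Lubinsky \cite{lubinsky} and Totik \cite{totik}, among others. We know of no earlier example of two measures in the class whose sum is outside it. Rakhmanov \cite{steklov} used point masses to make orthonormal polynomials large. Borichev--Kononova--Sodin \cite{bks} disproved a conjecture of Nevai by showing that, without the Szeg\H o condition, a singular part can change the asymptotics of $\|\Phi_n\|$.

An effect of the last kind drives our proof. We open a tiny gap in $\nu$ at an accumulation point of the support of $\sigma$. The mass in the gap creates a rapidly varying phase between the polynomials of $\nu$ and those of $\nu+\sigma$. This phase focuses a long block of small coefficients of $\nu$ into a short block of large coefficients of $\nu+\sigma$. The focusing resembles dispersive blow-up \cite{bs}, and the use of Baire category follows Simon \cite{wonderland}.

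\section{Tools}

\subsection{Three formulae}
By \eqref{rec} and the Bernstein--Szeg\H o approximation,
\begin{align}
\ol{\alpha_n(\mu)}&=\langle\vp_n^*,z\vp_n\rangle_\mu=\int zB_n|\vp_n|^2\,d\mu,\label{alpha}\\
\|P\|_\mu^2&=\int|P/\vp_n|^2\,dm\qquad(\deg P\le n).\label{bs}
\end{align}
Let $W(u)=(1-|u|^2)/|1-u|^2$. On $|u|\le q<1$ this function lies between $\frac{1-q}{1+q}$ and $\frac{1+q}{1-q}$, and it has a Lipschitz constant $C_q$. Also $W(0)=1$.

Let $\mu$ be nontrivial and let $g$ be a Schur function with $\|g\|_\infty<1$. Denote by $\tau=\mu[N,g]$ the measure with the same total mass as $\mu$ and with coefficients $\alpha_0(\mu),\dots,\alpha_{N-1}(\mu),s_0(g),s_1(g),\dots$. Khrushchev's formula \cite{khrushchev} gives
\be\label{khr}
|\vp^\tau_{N+j}|^2\,\tau=W(zB^\tau_{N+j}g_j)\,m\quad(j\ge0),\qquad \vp_N^\tau=\vp_N^\mu .
\ee
By Szeg\H o's theorem,
\be\label{l2}
\sum_j|s_j(g)|^2\le-\log(1-\|g\|_\infty^2).
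\ee

\subsection{A uniform form of Rakhmanov's theorem}
The following lemma is proved by the method of M\'at\'e--Nevai--Totik.

\begin{lemma}\label{uniform}
Let $\mu_k$ be nontrivial, let $\mu_k\to\mu$ in norm, and suppose $\mu'>0$ a.e. Let $n_k\to\infty$ and $\phi_k=\vp_{n_k}^{\mu_k}$. Then:
\begin{enumerate}
\item $|\phi_k|^2\mu_k\to m$ in norm.
\item $\alpha_{n_k}(\mu_k)\to0$, and $\sup_n|\alpha_n(\mu_k)-\alpha_n(\mu)|\to0$.
\item For fixed $D$ and all large $k$,
\[
\tfrac12\|P\|_{\mu_k}^2\le\int|P/\phi_k|^2\,dm\le2\|P\|_{\mu_k}^2\qquad(\deg P\le n_k+D).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_k=|\phi_k|(\mu_k')^{1/2}$ and $P=\vp_l^\mu$. If $n_k\ge l$, the Schwarz inequality and \eqref{bs} give
\[
\Big(\int(|P|^2\mu_k')^{1/4}dm\Big)^2\le\int u_k\,dm\int|P/\phi_k|\,dm\le\|P\|_{\mu_k}\int u_k\,dm .
\]
Let $k\to\infty$ and then $l\to\infty$. By Theorem \ref{rakh}, $\liminf\int u_k\,dm\ge1$. Since $\int u_k^2\,dm\le1$, we get $u_k\to1$ in $L^2$. This proves (1), because $|\phi_k|^2\mu_k$ is a probability measure.

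As $\int zB_n\,dm=0$, (1) and \eqref{alpha} give $\alpha_{n_k}(\mu_k)\to0$. The sequence $n_k\to\infty$ was arbitrary, and each $\alpha_n$ is continuous in the moments, so (2) follows. By (2) and \eqref{rec}, $|\vp^{\mu_k}_{n_k+D}/\phi_k|\to1$ uniformly on $\T$. Now \eqref{bs} gives (3).
\end{proof}

\subsection{Comparison of two measures}

\begin{lemma}\label{compare}
Let $\kappa,\tau$ be nontrivial measures with $\|P\|_\tau\le C_0\|P\|_\kappa$ for $\deg P\le n$. Put $\epsilon=\int|\vp_n^\tau|^2\,d|\kappa-\tau|$. Then $|\alpha_n(\kappa)-\alpha_n(\tau)|\le C\epsilon^{1/2}$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
We may assume $\epsilon\le1$. Write $\phi=\vp_n^\tau$. For $\deg P\le n$,
\[
|\langle P,\phi\rangle_\kappa-\langle P,\phi\rangle_\tau|\le\epsilon^{1/2}\big(\|P\|_\kappa^2+\|P\|_\tau^2\big)^{1/2}\le C\epsilon^{1/2}\|P\|_\kappa .
\]
Take for $P$ the projection of $\phi$ in $L^2(\kappa)$ onto the polynomials of degree less than $n$. Then $\|P\|_\kappa\le C\epsilon^{1/2}$. Since $\phi-P$ is a positive multiple of $\vp_n^\kappa$ and $\big|\|\phi\|_\kappa^2-1\big|\le\epsilon$, we get $\|\phi-\vp_n^\kappa\|_\kappa\le C\epsilon^{1/2}$. Reversal is an isometry, so \eqref{alpha} gives
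\[
\ol{\alpha_n(\kappa)}=\langle\phi^*,z\phi\rangle_\kappa+O(\epsilon^{1/2})=\langle\phi^*,z\phi\rangle_\tau+O(\epsilon^{1/2})=\ol{\alpha_n(\tau)}+O(\epsilon^{1/2}).\qedhere
\]
\end{proof}

\subsection{Remling's theorem}
Short proofs of the next two facts are given in the Appendix.

\begin{theorem}[\cite{remling,brz}]\label{remling}
If $\mu$ is nontrivial and $\mu'>0$ a.e.\ on $A$, then $\omega(\mu)\subset\mR(A)$.
\end{theorem}

\begin{lemma}\label{extremal}
For every Borel set $A$ and every $n$,
\[
\max_{\gamma\in\mR(A)}|\gamma_n|=\cos\Big(\frac\pi2m(A)\Big).
\]
\end{lemma}

\section{Proof of Theorem \ref{theorem1}}

Only part (2) remains to be proved. We say that a measure $\kappa$ \emph{shows} $(\gamma,K)$ if, for some $n\ge2K$,
\[
|\alpha_{n+j}(\kappa)-\gamma_j|<1/K\qquad(|j|\le K).
\]
This is a weakly open condition on $\kappa$. If it holds for every $K$, then $\gamma\in\omega(\kappa)$.

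We first give a sufficient condition for showing $(\gamma,K)$. Then we construct blocks of small coefficients, and compute the phase created by a gap. The last subsection combines the three.

\subsection{Prescribing a block of coefficients}

\begin{lemma}\label{pattern}
Let $A$ be a Borel set, $\gamma\in\mR(A)$ and $K\ge1$. There exist $q<1$, $\eta>0$ and a Schur function $g$ with $\|g\|_\infty\le q$ that have the following property.

Let $\lambda_k$ be nontrivial measures with $\lambda_k\to\lambda$ in norm and $\lambda'>0$ a.e. Let $N_k\to\infty$, let $d\ge0$ be an integer, and let $\xi:\T\to[0,1]$ be measurable with $\xi=1$ a.e.\ off $A$. Suppose that the nontrivial measures $\kappa_k$ satisfy, for each $D$ and all large $k$,
\be\label{H1}
\|P\|_{\kappa_k}^2\ge\frac{1-q}4\|P\|_{\lambda_k}^2\qquad(\deg P\le N_k+D),
\ee
and that
\be\label{H2}
\limsup_{k\to\infty}\Big\|\,|\vp^{\lambda_k}_{N_k}|^2\kappa_k-\big[1-\xi+\xi W(z^{d+1}B^{\lambda_k}_{N_k}g)\big]m\Big\|\le\eta .
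\ee
Then $\kappa_k$ shows $(\gamma,K)$ for all large $k$.
\end{lemma}

\begin{proof}
\textbf{We first make the two Schur functions strictly contractive.} We claim that there are Schur functions $f,b$, bounded by some $r<1$, such that $f=\ol{zb}$ a.e.\ on $A$ and such that the sequence with $(f_0,b_0)=(f,b)$ differs from $\gamma$ by less than $1/(3K)$ at each $|j|\le K$.

If $m(A)=0$, approximate $\gamma$ by a finitely supported sequence in $\D$. If $m(A)>0$, then $\gamma\in\D^\Z$ by Lemma \ref{extremal}. Multiply both $f_0$ and $b_0$ by $r<1$. This preserves the relation $f_0=\ol{zb_0}$ on $A$, and each Schur parameter tends to its original value as $r\to1$.

\textbf{Next we truncate on the left.} Let $\delta>0$ and $r_1=(1+r)/2$. For $s<1$ the weight $W(zb(sz))$ is positive and real analytic. By Baxter's theorem \cite[Chapter 5]{simon1}, the parameters of $b(sz)$ are summable. By the Schwarz--Pick lemma, replacing the parameters $s_j$, $j\ge M$, of a Schur function by zeros moves each of its values a hyperbolic distance at most $\sum_{j\ge M}\operatorname{dist}_{\rm hyp}(s_j,0)$. Taking $s$ near $1$ and then $M>K$ large, we obtain a Schur function $\hat b$ with
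\[
\|\hat b\|_\infty\le r_1,\qquad\|\hat b-b\|_2<\delta,\qquad s_j(\hat b)=0\quad(j\ge M).
\]
Let $\hat\gamma$ be the sequence with $(f_0,b_0)=(f,\hat b)$. For small $\delta$ and $|j|\le K$ we have $|\hat\gamma_j-\gamma_j|<2/(3K)$ and $|\hat\gamma_j|\le r_2$, where $r_2<1$ is independent of $\delta$.

Let $g$ be the function $f_{-M}$ of $\hat\gamma$, so that $s_{M+j}(g)=\hat\gamma_j$. Since $b_{-M}=0$, \eqref{same} gives $|g|=\varrho(f,\ol{z\hat b})$ a.e.\ on $\T$. Hence
\be\label{gsmall}
\|g\|_\infty\le\frac{2r_1}{1+r_1^2},\qquad\int_A|g|\,dm\le\frac{\delta}{1-r_1^2}.
\ee
The iterates $g_{M+j}$, $|j|\le K$, arise from $g_M=f$ by at most $K$ forward or backward Schur steps, with parameters bounded by $r_2$. So there is a $q<1$, independent of $\delta$, that bounds $g$ and all these iterates.

\textbf{Finally we compare $\kappa_k$ with $\tau_k=\lambda_k[N_k,z^dg]$.} The constants $C$ below depend only on $q$ and $r_1$. Let $n=N_k+d+M+j$ with $|j|\le K$. Then $\alpha_n(\tau_k)=\hat\gamma_j$. Formula \eqref{khr}, used at the indices $N_k$ and $n$, gives
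\[
|\vp_{N_k}^{\lambda_k}|^2\tau_k=W(z^{d+1}B_{N_k}^{\lambda_k}g)\,m,\qquad
|\vp_n^{\tau_k}|\le C|\vp_{N_k}^{\lambda_k}|\ \text{ on }\T .
\]
Lemma \ref{uniform}(3) and \eqref{H1} now show that $\|P\|_{\tau_k}\le C\|P\|_{\kappa_k}$ for $\deg P\le n$ and large $k$. The bracket in \eqref{H2} differs from $W(z^{d+1}B_{N_k}^{\lambda_k}g)$ by at most $C_q|g|1_A$. Therefore, by \eqref{gsmall},
\[
\limsup_{k\to\infty}\int|\vp_n^{\tau_k}|^2\,d|\kappa_k-\tau_k|\le C(\eta+\delta).
\]
If $\eta$ and $\delta$ were chosen small enough, Lemma \ref{compare} gives $|\alpha_n(\kappa_k)-\hat\gamma_j|<1/(3K)$ for all large $k$.
\end{proof}

\subsection{Schur functions with a rapidly varying phase}

\begin{lemma}\label{chirp}
Let $R\in L^\infty$ with $\|R\|_\infty\le q<1$. Let $\psi$ be real valued and real analytic off a finite subset of $\T$, and suppose that $\psi'=d\psi/d\theta$ is constant on no arc. For every $\epsilon>0$ there are $c>0$, an integer $d\ge0$ and a polynomial $h$ such that
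\[
\|h\|_\infty\le q,\qquad\|h-z^dRe^{ic\psi}\|_2<\epsilon,\qquad\sup_n|s_n(h)|<\epsilon .
\]
\end{lemma}

\begin{proof}
For $l=1,2,\dots$, let $h_l$ be $z^{d_l}$ times the Fej\'er mean of order $d_l$ of $Re^{il\psi}$. Then $h_l$ is a polynomial bounded by $q$. Choose $d_l$ so large that
\be\label{fejer}
\|h_l-z^{d_l}Re^{il\psi}\|_2\to0 .
\ee
It suffices to prove that $s_{n_l}(h_l)\to0$ for every choice of $n_l\ge0$. Passing to a subsequence, we may assume that $j_l=n_l-d_l$ satisfies $j_l/l\to x\in[-\infty,\infty]$.

\textbf{We express the parameters through a resolvent.} Let $\Pi_n$ be the projection in $L^2$ onto the closed span of $\{z^j:j\le n\}$, and let $P_+$ be the projection onto $H^2$. For a Schur function $h$ with $\|h\|_\infty\le q$, let $T_n$ be the compression of multiplication by $h$ to the polynomials of degree at most $n$. Schur's determinant formula \cite{schur} is
\[
\det(1-T_n^*T_n)=\prod_{j=0}^n(1-|s_j(h)|^2)^{n+1-j}.
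\]
Deleting the first row and column of $1-T_n^*T_n$ leaves $1-T_{n-1}^*T_{n-1}$. By Cramer's rule,
\be\label{resolvent}
Q_n(h):=\big\langle1,(1-P_+\ol h\,\Pi_nhP_+)^{-1}1\big\rangle_m=\prod_{j=0}^n(1-|s_j(h)|^2)^{-1}.
\ee
This also holds for $n=-1$, where both sides equal $1$.

\textbf{Now we pass to the limit.} Let $X=\{\psi'<x\}$. We claim that
\be\label{strong}
e^{-il\psi}\,\Pi_{j_l}\,e^{il\psi}\to1_X\quad\text{strongly on }L^2 .
\ee
Let $u$ be smooth and supported in a closed arc on which $\psi$ is analytic and $\psi'\le y<x$, with $y$ finite. For some $\delta>0$ and all large $l$, every $j>j_l$ satisfies $j-ly\ge\delta l$. One integration by parts bounds the $j$-th Fourier coefficient of $ue^{il\psi}$ by
\[
\frac{C}{j-ly}+\frac{Cl}{(j-ly)^2}\le\frac{C'}{j-ly}.
\]
Thus $\|(1-\Pi_{j_l})(ue^{il\psi})\|_2^2=O(1/l)$. In the same way, $\Pi_{j_l}(ue^{il\psi})\to0$ if $\psi'\ge y>x$ on the arc. The set $\{\psi'=x\}$ is countable, so these two kinds of $u$ span a dense subspace. This proves \eqref{strong}.

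By \eqref{fejer} and \eqref{strong}, $\ol{h_l}\,\Pi_{n_l}h_lu\to|R|^21_Xu$ in $L^2$ for bounded $u$, and hence for all $u\in L^2$. The same holds with $n_l-1$ in place of $n_l$. All these operators have norm at most $q^2$, so the resolvents in \eqref{resolvent} converge strongly. Therefore $Q_{n_l}(h_l)$ and $Q_{n_l-1}(h_l)$ have the same finite positive limit, and
\[
1-|s_{n_l}(h_l)|^2=Q_{n_l-1}(h_l)/Q_{n_l}(h_l)\to1 .\qedhere
\]
\end{proof}

\subsection{The phase created by a small gap}\label{gap}
Let $\sigma$ have infinite support, and let $\zeta_0=e^{i\theta_0}$ be an accumulation point of the support. Let $v$ be a positive continuous function with $\int v\,dm=1$. Let $I_k$ be the open arc of length $1/k$ centered at $\zeta_0$. Let $\nu_k$ be the restriction of $vm$ to $\T\setminus I_k$, normalized to have mass one. Put
\[
\lambda_k=\sigma+\nu_k,\qquad\xi=\frac{v}{v+\sigma'},\qquad\psi(\theta)=\cot\frac{\theta-\theta_0}2,\qquad
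G_{k,N}=\frac{(\vp_N^{\lambda_k})^*}{(\vp_N^{\nu_k})^*}.
\]
Then $\log\xi\in L^1$. Since $\nu_k\to vm$ in norm, Lemma \ref{uniform} applies to both $\nu_k$ and $\lambda_k$. The function $G_{k,N}$ is analytic and zero free on $\ol\D$, and
\be\label{G}
G_{k,N}(0)=\frac{\|\Phi_N^{\nu_k}\|_{\nu_k}}{\|\Phi_N^{\lambda_k}\|_{\lambda_k}},\qquad
\frac{B_N^{\nu_k}}{B_N^{\lambda_k}}=\frac{G_{k,N}}{\ol{G_{k,N}}}\ \text{ on }\T .
\ee

\begin{lemma}\label{phase}
For every $c>0$ there are $N_k\to\infty$ such that, with $G_k=G_{k,N_k}$,
\begin{gather}
|\vp_{N_k}^{\lambda_k}|^2\sigma\to(1-\xi)m\ \text{ in norm},\qquad|G_k|^2\to\xi\ \text{ in }L^1,\label{modulus}\\
G_k/\ol{G_k}\to\exp\big(i\,\widetilde{\log\xi}-ic\psi\big)\ \text{ in measure}.\label{argument}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{We first prove that $G_{k,N}(0)\to0$ as $N\to\infty$ with $k$ fixed.} This is the only step that uses the infinite support of $\sigma$.

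Let $E=\T\setminus I_k$ and let $\rho$ be its capacity. Let $\Psi(z)=z/\rho+O(1)$ map $\Omega=\widehat{\mathbb C}\setminus E$ conformally onto the exterior of $\ol\D$. There are monic polynomials of degree $N$ bounded by $C\rho^N$ on $E$; this holds for any finite union of arcs \cite{widom}. Hence $\|\Phi_N^{\nu_k}\|_{\nu_k}\le C\rho^N$. If the claim fails, then $\|\Phi_N^{\lambda_k}\|_{\lambda_k}\le C\rho^N$ along a subsequence. Along it, the functions $F_N=\Phi_N^{\lambda_k}/(\rho\Psi)^N$ are analytic in $\Omega$ and satisfy
\[
F_N(\infty)=1,\qquad\int_E|F_N|^2\,dm\le C,\qquad\int_{I_k}|F_N|^2|\Psi|^{2N}\,d\sigma\le C .
\]
Harmonic measure for $\Omega$ has a density with at most inverse square root singularities at the ends of $E$. So this density is bounded in $L^{3/2}(E)$, locally uniformly in the pole. Since $\log^+|F_N|$ is bounded in $L^3(E)$, subharmonicity shows that the $F_N$ are locally bounded in $\Omega$.

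Let $F$ be a locally uniform limit point, so that $F(\infty)=1$. Since $|\Psi|>1$ on $I_k$, the last bound forces $F$ to vanish at every point of $I_k$ in the support of $\sigma$. These points accumulate at $\zeta_0\in\Omega$. Hence $F\equiv0$, a contradiction.

\textbf{Next we choose $N_k$.} Put
\[
c_{k,N}=\int\log\xi\,dm-2\log G_{k,N}(0).
\]
By \eqref{G} and Szeg\H o's theorem, $\lim_N\lim_kc_{k,N}=0$. So there are $L_k\to\infty$ with $c_{k,L_k}\to0$. By the first step, there is a least $N_k\ge L_k$ with $c_{k,N_k}\ge c$, and $N_k>L_k$ for large $k$. We have
\[
c_{k,N+1}-c_{k,N}=\log\frac{1-|\alpha_N(\lambda_k)|^2}{1-|\alpha_N(\nu_k)|^2}.
\]
At $N=N_k-1$ this tends to zero by Lemma \ref{uniform}(2). Thus $c_{k,N_k}\to c$.

\textbf{We now find the limit of $|G_k|$.} Write $\phi_k=\vp_{N_k}^{\lambda_k}$ and $\chi_k=\vp_{N_k}^{\nu_k}$. By Lemma \ref{uniform}(1), $|\phi_k|^2\lambda_k\to m$ in norm. Since $\nu_k'\to v$ a.e., it follows that
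\[
|\phi_k|^2\sigma\to(1-\xi)m,\qquad|\phi_k|^2\nu_k\to\xi m\qquad\text{in norm}.
\]
Also $|\chi_k|^2\nu_k\to m$, so $|G_k|^2\to\xi$ in measure. By \eqref{bs},
\[
\int|G_k|^2\,dm=\|\phi_k\|_{\nu_k}^2\to\int\xi\,dm .
\]
Scheff\'e's lemma gives \eqref{modulus}.

\textbf{It remains to find the limit of the argument.} By the Schwarz inequality and \eqref{bs},
\[
\Big(\int_{\T\setminus I_k}|G_k|^{-1}dm\Big)^2\le\int_{\T\setminus I_k}|\chi_k|^2\,dm\int|\phi_k|^{-2}\,dm\le\frac{\lambda_k(\T)}{\min v}.
\]
Together with \eqref{modulus}, this shows that $x_k=1_{\T\setminus I_k}\log|G_k|^2$ is bounded in $L^2$. Hence $x_k\to\log\xi$ in $L^1$. By Kolmogorov's theorem, $\widetilde{x_k}\to\widetilde{\log\xi}$ in measure.

Let $y_k=1_{I_k}\log|G_k|^2$. Its positive part tends to zero in $L^1$, by \eqref{modulus}. Moreover,
\[
\int y_k\,dm=2\log G_k(0)-\int x_k\,dm\to-c .
\]
So $y_k$ is bounded in $L^1$, has support shrinking to $\zeta_0$, and $y_km\to-c\delta_{\zeta_0}$ weakly. Hence $\widetilde{y_k}\to-c\psi$ locally uniformly off $\zeta_0$. Since $G_k$ is outer with $G_k(0)>0$, we have $G_k/\ol{G_k}=\exp(i\widetilde{x_k}+i\widetilde{y_k})$. This proves \eqref{argument}.
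\end{proof}

\subsection{Conclusion of the proof}
Let $\sigma$ have infinite support and let $A=\{\sigma'>0\}$. Fix $\gamma\in\mR(A)$ and $K\ge1$. The set $O(\gamma,K)$ of $\nu\in\mN$ for which $\nu+\sigma$ shows $(\gamma,K)$ is open.

\textbf{We prove that $O(\gamma,K)$ is dense.} Finitely supported sequences are dense in $\mN$. So let $vm\in\mN$ have only finitely many nonzero coefficients; then $v$ is positive and continuous. We use the notation of Section \ref{gap}. Note that $\xi=1$ off $A$.

Take $q,\eta,g$ from Lemma \ref{pattern}, and let $0<\epsilon<\eta/C_q$. Apply Lemma \ref{chirp} to $R=g\exp(-i\,\widetilde{\log\xi})$ to obtain $c,d,h$. For this $c$, take $N_k$ from Lemma \ref{phase}. Define
\[
\hat\nu_k=\nu_k[N_k,h],\qquad\kappa_k=\hat\nu_k+\sigma .
\]
By \eqref{l2}, $\hat\nu_k\in\mN$. By Lemma \ref{uniform}(2) and the bound on $s_n(h)$,
\be\label{close}
\limsup_{k\to\infty}\ \sup_n|\alpha_n(\hat\nu_k)-\alpha_n(vm)|\le\epsilon .
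\ee
Condition \eqref{H1} follows from \eqref{khr} and Lemma \ref{uniform}(3), applied to $\nu_k$. To check \eqref{H2}, use \eqref{khr} and \eqref{G} to write
\[
|\vp_{N_k}^{\lambda_k}|^2\kappa_k=|\vp_{N_k}^{\lambda_k}|^2\sigma+|G_k|^2\,W\Big(zB_{N_k}^{\lambda_k}\frac{G_k}{\ol{G_k}}\,h\Big)m .
\]
By Lemma \ref{phase}, the left side of \eqref{H2} is at most
\[
C_q\big\|\exp(i\,\widetilde{\log\xi}-ic\psi)\,h-z^dg\big\|_1\le C_q\|h-z^dRe^{ic\psi}\|_2<\eta .
\]
By Lemma \ref{pattern}, $\hat\nu_k\in O(\gamma,K)$ for large $k$. Since $\epsilon$ can be arbitrarily small, \eqref{close} proves density.

Intersect the sets $O(\gamma,K)$ over all $K$ and over a countable dense set of $\gamma\in\mR(A)$. The result is a dense $G_\delta$ set. On it $\omega(\nu+\sigma)\supset\mR(A)$, because $\omega(\nu+\sigma)$ is closed. Theorem \ref{remling} gives the opposite inclusion, and Lemma \ref{extremal} gives the value of the $\limsup$. \qed

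\section{Proof of Theorem \ref{theorem2}}

Write $\mu_t=\mu+\sum t_j\delta_{\zeta_j}$, so that $\mu_t'=\mu'$. Fix $\gamma\in\mR(A)$ and $K\ge1$. The set of $t$ for which $\mu_t$ shows $(\gamma,K)$ is open in $\ell^1_+$. As in the last paragraph of the previous section, it suffices to prove that this set is dense.

Fix $t$ and $\epsilon>0$, and take $q,\eta,g$ from Lemma \ref{pattern}. After changing $A$ on a null set, we may assume that it carries the singular part of $\mu_t$. Put $\xi=1_{\T\setminus A}$ and
\[
\lambda=\mu_t+\epsilon\xi m,\qquad\sigma_k=\epsilon\xi W(zB_k^\lambda g)\,m,\qquad\kappa_k=\mu_t+\sigma_k .
\]
Then $\lambda'>0$ a.e., and $\kappa_k=[1-\xi+\xi W(zB_k^\lambda g)]\lambda$. Take $\lambda_k=\lambda$, $N_k=k$ and $d=0$. Condition \eqref{H1} holds by the lower bound on $W$. Condition \eqref{H2} holds because $|\vp_k^\lambda|^2\lambda\to m$ in norm. So $\mu_t+\sigma_k$ shows $(\gamma,K)$ for some $k$.

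The measure $\sigma_k$ has mass at most $\epsilon(1+q)/(1-q)$ and is carried by the closure of $\{\zeta_j\}$. It is therefore a weak limit of finite sums $\sum u_j\delta_{\zeta_j}$ with $u_j\ge0$ and the same total mass. For one such sum, $\mu_{t+u}$ still shows $(\gamma,K)$, and $\|u\|_{\ell^1}\le\epsilon(1+q)/(1-q)$. This proves density.

The last sentence of the theorem follows from Theorem \ref{rakh} and Lemma \ref{extremal}, on taking $(\zeta_j)$ dense in $\T$. \qed

\section{Proof of Theorem \ref{theorem3}}

Here each summand receives a deep dip in place of a gap. Fix $\gamma\in\ol{\D}^{\,\Z}=\mR(\emptyset)$ and $K\ge1$, and take $q,\eta,g$ from Lemma \ref{pattern}. Let $v_1m$ and $v_2m$ be probability measures with finitely many nonzero coefficients. By the Baire argument used above, it suffices to approximate this pair in $\ell^p$ by pairs whose sum shows $(\gamma,K)$.

Let $0<\epsilon<\eta/C_q$. For $j=1,2$, put
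\[
\xi_j=\frac{v_j}{v_1+v_2},\qquad\psi_j(\theta)=\cot\frac{\theta-j\pi}2 .
\]
Apply Lemma \ref{chirp} to $g\exp(-i\,\widetilde{\log\xi_j})$ and $\psi_j$ to obtain $c_j,d_j,h_j$. Multiplying $h_j$ by $z$ only adds a leading zero to its parameters, so we may assume $d_1=d_2=d$. Let $I_k^j$ be the arc of length $1/k$ centered at $e^{ij\pi}$. Let $\nu_k^j$ be the probability measure with density proportional to
\[
v_j\exp\big(-c_j1_{I_k^j}/m(I_k^j)\big),
\]
and let $\lambda_k=\nu_k^1+\nu_k^2$. Then $\nu_k^j\to v_jm$ in norm.

\textbf{We compute the phases.} Let $\xi_{j,k}=d\nu_k^j/d\lambda_k$. The two arcs are disjoint, so $\lambda_k'\ge\min(v_1,v_2)$. Hence
\[
\log\xi_{j,k}+c_j1_{I_k^j}/m(I_k^j)\to\log\xi_j\qquad\text{boundedly a.e.}
\]
Fix $k$. By Szeg\H o asymptotics \cite[Section 2.4]{simon1}, as $N\to\infty$ the ratio $(\vp_N^{\lambda_k})^*/(\vp_N^{\nu_k^j})^*$ converges in measure to the outer function that is positive at $0$ and has modulus $\xi_{j,k}^{1/2}$. So if $N_k$ grows fast enough, the ratios $G_k^j$ at $N=N_k$ satisfy
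\[
|G_k^j|^2\to\xi_j,\qquad G_k^j/\ol{G_k^j}\to\exp\big(i\,\widetilde{\log\xi_j}-ic_j\psi_j\big)\qquad\text{in measure}.
\]
By \eqref{bs}, $\int(|G_k^1|^2+|G_k^2|^2)\,dm=1=\int(\xi_1+\xi_2)\,dm$. By Fatou's and Scheff\'e's lemmas, $|G_k^j|^2\to\xi_j$ in $L^1$.

Put $\hat\nu_k^j=\nu_k^j[N_k,h_j]$ and $\kappa_k=\hat\nu_k^1+\hat\nu_k^2$. By \eqref{khr},
\[
|\vp_{N_k}^{\lambda_k}|^2\kappa_k=\sum_{j=1}^2|G_k^j|^2\,W\Big(zB_{N_k}^{\lambda_k}\frac{G_k^j}{\ol{G_k^j}}\,h_j\Big)m .
\]
Since $\xi_1+\xi_2=1$, the left side of \eqref{H2} with $\xi\equiv1$ is at most $2C_q\epsilon$. Thus \eqref{H2} holds once $\epsilon\le\eta/(2C_q)$. Condition \eqref{H1} follows from Lemma \ref{uniform}(3) as before. So $\kappa_k$ shows $(\gamma,K)$ for large $k$.

\textbf{Finally we estimate the distance in $\ell^p$.} The sequence $\alpha_n(\nu_k^j)-\alpha_n(v_jm)$ tends to zero in $\ell^\infty$ as $k\to\infty$, by Lemma \ref{uniform}(2). It is bounded in $\ell^2$ by Szeg\H o's theorem, because $\int\log(\nu_k^j)'\,dm\ge\int\log v_j\,dm-c_j$. Hence it tends to zero in $\ell^p$. By \eqref{l2},
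\[
\sum_n|s_n(h_j)|^p\le\epsilon^{p-2}\log\frac1{1-q^2}.
\]
As $q$ does not depend on $\epsilon$, the pair $(\hat\nu_k^1,\hat\nu_k^2)$ can be made arbitrarily close to $(v_1m,v_2m)$. \qed

\section{Proof of Corollary \ref{corollary1}}

A finitely supported $\sigma$ preserves $\mathcal M$ by Nevai's theorem \cite{nevai}. Suppose next that $\sigma$ has positive density a.e.\ on $[-2,2]$ and $\nu\in\mathcal M$. Then $\nu+\sigma$ has essential support $[-2,2]$ and positive density a.e.\ there, so it lies in $\mathcal M$ by Denisov's theorem \cite{denisov}.

For the converse we use the map $x=2\cos\theta$. It identifies measures on $[-2,2]$ with the measures on $\T$ that are invariant under conjugation, that is, those with real Verblunsky coefficients. This identification is additive.

\textbf{It matches $\mathcal M$ with the condition $\alpha_n\to0$.} The Geronimus relations \cite[Theorem 13.1.7]{simon2} are
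\begin{align*}
a_{n+1}^2&=(1-\alpha_{2n-1})(1-\alpha_{2n}^2)(1+\alpha_{2n+1}),\\
b_{n+1}&=(1-\alpha_{2n-1})\alpha_{2n}-(1+\alpha_{2n-1})\alpha_{2n-2}.
\end{align*}
So $\alpha_n\to0$ implies $a_n\to1$ and $b_n\to0$. Conversely, the numbers $u_n^\pm=(1-\alpha_{2n-1})(1\mp\alpha_{2n})$ are positive, bounded, and satisfy
\[
u_{n-1}^\pm(2\mp b_{n+1}-u_n^\pm)=a_n^2 .
\]
If $a_n\to1$ and $b_n\to0$, every right limit of $u^\pm$ is a positive two-sided solution of $u_n=2-1/u_{n-1}$. Such a solution is monotone and bounded, with limit $1$ at both ends, so it is constant. Thus $u_n^\pm\to1$, which gives $\alpha_n\to0$.

\textbf{The proof of Theorem \ref{theorem1} can be carried out with real coefficients.} Let $\sigma$ on $\T$ be invariant under conjugation, with infinite support and $m(A)<1$. We work in the Baire space of real sequences in $\mN$.

There is a nonzero real $\gamma\in\mR(A)$. If $m(A)>0$, take the extremal sequence from the Appendix; otherwise take any nonzero real sequence. For real $\gamma$, the construction in Lemma \ref{pattern} gives a function $g$ with real Taylor coefficients.

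If $\zeta_0=\pm1$, Section \ref{gap} is already symmetric. Otherwise, let $I_k$ be the union of the arcs of length $1/k$ centered at $\zeta_0$ and $\ol{\zeta_0}$, and put
\[
\psi(\theta)=\frac12\Big(\cot\frac{\theta-\theta_0}2+\cot\frac{\theta+\theta_0}2\Big).
\]
In the first step of Lemma \ref{phase}, define $\log|\Psi|$ to be the Green function of $\Omega$ with pole at $\infty$. The bounds on $|F_N|$ are unchanged. To take the limit $F$, use a branch of $\Psi$ on the union of the exterior of $\ol\D$ with a small disk about $\zeta_0$. In the last step, $|G_k|$ is even in $\theta$, so $y_km\to-\frac c2(\delta_{\zeta_0}+\delta_{\ol{\zeta_0}})$. Thus Lemma \ref{phase} holds with the new $\psi$.

In either case $\psi$ and $\widetilde{\log\xi}$ are odd, so $Re^{ic\psi}$ has real Fourier coefficients. Hence $h$ is real, and $\hat\nu_k$ has real Verblunsky coefficients. It follows that $\gamma\in\omega(\nu+\sigma)$ for a generic real $\nu\in\mN$. The image of such a $\nu$ lies in $\mathcal M$, and the image of $\nu+\sigma$ does not. \qed

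\section*{Appendix: reflectionless sequences}

\begin{proof}[Proof of Theorem \ref{remling}]
This is a short form of the argument of \cite{bp,remling}. Fix $a\in\D$. Extend $\alpha_n(\mu)$ to $\Z$ by $\alpha_{-1}=-\ol a$ and $\alpha_n=0$ for $n<-1$, so that $b_0\equiv a$. The extension does not affect the right limits.

Since $\mu'$ is proportional to $W(zf_0)$, we have $|f_0|<1$ a.e.\ on $A$. Let
\[
A_{a,\delta}=\{z\in A:\ |f_0(z)|<1,\ \varrho(f_0(z),\ol{za})<\delta\}.
\]
By \eqref{same}, $|f_n-\ol{zb_n}|\le2\delta$ a.e.\ on $A_{a,\delta}$ for every $n$. Locally uniform convergence of Schur functions implies weak convergence of their boundary values in $L^2$. So the same inequality holds for every right limit. For fixed $\delta$, countably many of the sets $A_{a,\delta}$ cover $A$ up to a null set. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{extremal}]
We may take $n=0$ and $0<m(A)<1$, since the other cases follow from the definition. Let $\gamma\in\mR(A)$ and $r<1$. Put $f=\beta rf_0$ and $h=\ol\beta rzb_0$, where $|\beta|=1$ is chosen so that $f(0)\ge0$. Then $h(0)=0$, and $h=\ol f$ a.e.\ on $A$.

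Write $f(0)=2s/(1+s^2)$ with $0\le s<1$. The function $u=\operatorname{Re}\arctan M_{-s}$ is harmonic on $\D$, invariant under conjugation, and bounded by $\pi/4$. Also $M_{-s}(f(0))=s$ and $M_{-s}(0)=-s$. Therefore
\[
2\arctan s=\int\big(u(f)-u(h)\big)\,dm\le\frac\pi2(1-m(A)).
\]
Hence $r|\gamma_0|=\sin(2\arctan s)\le\cos(\frac\pi2m(A))$. Let $r\to1$.

For equality, let $F$ be the Herglotz integral of $\frac\pi41_{\T\setminus A}$, and put $s=\tan F(0)$. Define Schur functions by
\[
f_0=M_s(\tan F),\qquad zb_0=M_s(-\tan F).
\]
The second right side vanishes at $0$, so $b_0$ is well defined. At a.e.\ point of $A$, $F$ is finite and purely imaginary, so $f_0=\ol{zb_0}\in\D$ there. Thus neither function is a finite Blaschke product, and the pair defines a sequence $\gamma\in\mR(A)$ with $\gamma_0=M_s(s)=\cos(\frac\pi2m(A))$. This sequence is real when $A$ is invariant under conjugation.
\end{proof}

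\end{document}
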